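\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assM}{Assumption (M)}
\newtheorem*{assE}{Assumption (E)}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Fb}{\overline F}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}[1]{1_{\{#1\}}}
\newcommand{\WW}{\mathcal W}
\newcommand{\dd}{\mathrm d}

\title{Sharp conditions for extremes of regularly varying\\ stochastic volatility fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

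\begin{abstract}
We study the maximum of $Y_vZ_v$, $v\in\Zd$, where $Y$ and $Z$ are independent stationary fields and $Z$ is regularly varying with index $\alpha$. Stehr and R{\o}nn-Nielsen proved a Fr\'echet limit for almost every realization of $Y$, when $Y$ has a moment of order greater than $\alpha$ and $Z$ can be approximated by strongly mixing fields with an anti-clustering property.

We replace the moment and anti-clustering assumptions by necessary and sufficient conditions. Suppose that maxima of $Z$ on the two sides of a hyperplane are asymptotically independent, that the candidate extremal index of $|Z|$ is positive, and that the index sets form a tempered F{\o}lner sequence with bounded growth ratios. Then the joint limit theorem for the maximum and minimum holds for every $Y$ with a given marginal law if and only if the extremal index of $|Z|$ equals its candidate and $\EE\Phi(|Y_0|)<\infty$, where $\Phi(s)=\sup_{x>0}\PP(s|Z_0|>x)/\PP(|Z_0|>x)$. For convergence in probability the exact condition on $Y$ is Breiman's tail equivalence, which is strictly weaker.

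We also express the extremal functional, previously given by a triple limit, as a single expectation, and we find the conditional limit of the full point process of normalized observations.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%

The subject of this paper is the extremal behavior of the stochastic volatility field
\begin{equation}\label{eq:model}
X_v=Y_vZ_v,\qquad v\in\Zd,
\end{equation}
on growing finite sets $D_n\subseteq\Zd$. The real-valued fields $Y=(Y_v)$ and $Z=(Z_v)$ are stationary and independent, and $Z$ is regularly varying with index $\alpha>0$. Either factor may play the role of the volatility.

Most work on \eqref{eq:model} concerns $d=1$ and takes one factor to be i.i.d. Davis and Mikosch \cite{DM} treat i.i.d.\ heavy-tailed noise with a log-Gaussian volatility, and find no clustering of extremes. Mikosch and Rezapour \cite{MR} let the heavy-tailed factor be dependent and the lighter factor be i.i.d. They use the theory of Davis and Hsing \cite{DH} to show that clusters may then occur. For a single regularly varying field, cluster limits on boxes are found in \cite{BP,WS}, and on more general index sets in \cite{PW}, under mixing and anti-clustering conditions.

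The closest earlier result, and the most general one for \eqref{eq:model} that we know of, is due to Stehr and R{\o}nn-Nielsen \cite[Theorem~3.1]{SRN}. They allow $Y$ to be non-ergodic and prove that, for suitable norming constants $a_n$ and almost all realizations $y$ of $Y$,
\begin{equation}\label{eq:intro1}
\PP\Bigl(\max_{v\in D_n}Y_vZ_v\le a_nx\Bigm|Y=y\Bigr)\to\exp\bigl(-x^{-\alpha}\eta(y)\bigr),\qquad x>0 .
\end{equation}
They assume that $\EE|Y_0|^\gamma<\infty$ for some $\gamma>\alpha$. The field $Z$ must be approximable by fields that are strongly mixing at a prescribed rate and satisfy an anti-clustering condition, and the sets $D_n$ must fill a positive fraction of an increasing sequence of boxes. The \emph{extremal functional} $\eta$ is a triple limit over the approximating field, a truncation level and a window size.

We determine when this theorem holds. Our first contribution concerns $Y$. Put $\Fb(x)=\PP(|Z_0|>x)$ and
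\begin{equation}\label{eq:Phi}
\Phi(s)=\sup_{x>0}\frac{\PP(s|Z_0|>x)}{\PP(|Z_0|>x)},\qquad s\ge0 .
\end{equation}
Theorem~\ref{thm:main} shows that $\EE\Phi(|Y_0|)<\infty$ is sufficient. Theorem~\ref{thm:sharp} shows, for non-lacunary index sets and a non-degenerate limit, that this condition is exact: \emph{every} law that violates it is the marginal law of an ergodic field $Y$ for which the conditional laws of $a_n^{-1}\max_{D_n}|X_v|$ are almost surely not tight. For convergence in probability, the exact condition is that the conclusion of Breiman's lemma \cite{Breiman} holds. The two conditions differ already for tails of order $x^{-\alpha}(\log x)^{-\beta}$. In particular one cannot in general take $\gamma=\alpha$ in \cite{SRN}, and we characterize the tails for which one can.

The second contribution concerns $Z$ and $D_n$. We require only that weighted maxima on the two sides of a hyperplane are asymptotically independent, in one coordinate direction and with no rate. Anti-clustering is replaced by the requirement that the extremal index of $|Z|$ equals its candidate value. This is the theorem itself for $Y\equiv1$, so it cannot be weakened. The sets $D_n$ may form any tempered F{\o}lner sequence. These assumptions follow from those of \cite{SRN}, and they also hold for every stationary max-stable field with Fr\'echet margins.

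Thirdly, we identify the limit. If $|D_n|\Fb(a_n)\to1$ and $\Theta$ is the spectral tail field of $Z$, taken independent of $Y$, then \eqref{eq:intro1} holds with
\begin{equation}\label{eq:intro2}
\eta(Y)=\EE\biggl[\frac{\sup_u(Y_u\Theta_u)_+^\alpha}{\sum_u|\Theta_u|^\alpha}\biggm|\mathcal I\biggr].
\end{equation}
Here $\mathcal I$ is the invariant $\sigma$-algebra of $Y$, and the ratio is $0$ when the denominator is infinite. We also prove conditional convergence of the point process of all normalized observations. This describes the values within each cluster, whereas the point processes of \cite{SRN} count clusters.

The idea of conditioning on $Y$, truncating it and applying an ergodic theorem is taken from \cite{SRN}. For $Y\equiv1$, formula \eqref{eq:intro2} is a known expression for the candidate extremal index; see \cite{BMMW,DHS,PS}. Two further arguments carry the present paper. The first is that the error made in counting clusters by cubes of fixed size is \emph{monotone} in the weights $y_v$, so that constant weights control all bounded weights. The second constructs counterexamples by placing large values of $Y$ on random translates of the index sets themselves. The role of $\Phi$ resembles that of the integrable supremum in Maker's ergodic theorem \cite{Maker}. The necessity result is in the spirit of Blackwell and Dubins \cite{BD}, and a related use of independent scales and the Borel--Cantelli lemma is found in \cite{MW}.

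Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:results} states the results on maxima and Section~\ref{sec:pp} the result on point processes. They are proved in Sections~\ref{sec:proofs} and~\ref{sec:proofpp}. Section~\ref{sec:SRN} shows that the setting of \cite{SRN} is covered, and Section~\ref{sec:examples} treats the other examples. Two appendices contain the tools from ergodic theory and regular variation.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%

We write $|A|$ for the cardinality of $A\subseteq\Zd$, and put $B^{(m)}=[-m,m]^d\cap\Zd$ and $C_r=[0,r)^d\cap\Zd$. The first coordinate of $v\in\Zd$ is $v_1$. Shifts act on fields by $(\tau_vz)_u=z_{u+v}$, and $\prec$ is a fixed translation invariant total order on $\Zd$. The positive and negative parts of $s\in\R$ are $s_+,s_-\ge0$.

A sequence $(D_n)$ of finite non-empty subsets of $\Zd$ is \emph{F{\o}lner} if $|D_n\triangle(D_n+u)|=o(|D_n|)$ for every $u\in\Zd$. This implies $|D_n|\to\infty$. The sequence is \emph{tempered} if, for some $b<\infty$,
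\[
\Bigl|\bigcup_{k<n}(D_n-D_k)\Bigr|\le b|D_n|\qquad\text{for all }n .
\]

A stationary field $Z$ is regularly varying with index $\alpha$ if all its finite-dimensional distributions are. By \cite[Theorem~2.1 and Section~3]{WS}, which extend \cite{BS}, this holds if and only if the law of $x^{-1}Z$ given $|Z_0|>x$ converges as $x\to\infty$, in finite-dimensional distributions, to that of $R\Theta$. Here $\PP(R>r)=r^{-\alpha}$ for $r\ge1$, and the \emph{spectral tail field} $\Theta$ is independent of $R$ with $|\Theta_0|=1$. It satisfies the time-change formula \cite[Theorem~3.2]{WS}: for measurable $g\ge0$ and $v\in\Zd$,
\begin{equation}\label{eq:timechange}
\EE\bigl[g(\tau_{-v}\Theta)\I{\Theta_{-v}\ne0}\bigr]=\EE\bigl[g(\Theta/|\Theta_v|)\,|\Theta_v|^\alpha\I{\Theta_v\ne0}\bigr].
\end{equation}
Let $\|z\|_\alpha^\alpha=\sum_u|z_u|^\alpha$. Put $Q=\Theta/\|\Theta\|_\alpha$ if $\|\Theta\|_\alpha<\infty$ and $Q=0$ otherwise, and define
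\[
\vartheta=\EE\sup_u|Q_u|^\alpha,\qquad \vartheta_+=\EE\sup_u(Q_u)_+^\alpha,\qquad q_u=\EE|Q_u|^\alpha .
\]
Then $\vartheta_+\le\vartheta\le\sum_uq_u\le1$. The number $\vartheta$ is the \emph{candidate extremal index} of $|Z|$.

The function $\Phi$ in \eqref{eq:Phi} is non-decreasing and satisfies $\Phi(ss')\le\Phi(s)\Phi(s')$. By regular variation and Potter's bounds, for every $\gamma>\alpha$ there is $c_\gamma$ such that
\begin{equation}\label{eq:Phibounds}
s^\alpha\le\Phi(s)\le c_\gamma(1+s^\gamma),\qquad s\ge0 .
\end{equation}

To handle both signs at once, we call a field of pairs $w_v=(w_v^+,w_v^-)\in[0,\infty)^2$ a \emph{weight}. For $s\in\R$ and $z\in\R^{\Zd}$ we write
\[
w_v\cdot s=w_v^+s_++w_v^-s_-,\qquad M_w(z)=\sup_v\,w_v\cdot z_v .
\]
The weight is \emph{bounded by $K$} if all $w_v^\pm\le K$. The weight $w1_B$ equals $w$ on $B$ and vanishes elsewhere. A single pair is identified with a constant weight, and $\one_B=(1,1)1_B$. Finally, let
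\[
H(w)=\EE M_w(Q)^\alpha,\qquad \Lambda^*(w)=\sum_{v\in\Zd}H(\tau_vw).
\]
Thus $H((1,1))=\vartheta$ and $H((1,0))=\vartheta_+$.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results on the extremal functional}\label{sec:results}
%%%%%%%%%%%%%%%%%%%%%%%%

Unless stated otherwise, $(D_n)$ is a F{\o}lner sequence, $Z$ is stationary and regularly varying with index $\alpha$, and $Y$ is stationary and independent of $Z$. The constants $a_n>0$ satisfy $|D_n|\Fb(a_n)\to1$. Let $\WW_n^K$ be the set of weights that are bounded by $K$ and vanish outside $D_n$, and put
\[
P_n(w)=\PP\bigl(M_w(Z)\le a_n\bigr).
\]

\begin{assM}
For every $K>0$,
\[
\sup_{w\in\WW_n^K}\ \sup_{c\in\ZZ}\ \bigl|P_n(w)-P_n(w\I{v_1\le c})\,P_n(w\I{v_1>c})\bigr|\to0 .
\]
\end{assM}

\begin{assE}
For every $x>0$,
\[
\PP\Bigl(\max_{v\in D_n}|Z_v|\le a_nx\Bigr)\to\exp(-\vartheta x^{-\alpha}).
\]
\end{assE}

Assumption (M) is of the type introduced by Leadbetter \cite{Lead} and O'Brien \cite{OB}, with varying levels as in \cite{Husler}. It holds whenever the strong mixing coefficient between $\sigma(Z_v:v_1\le0)$ and $\sigma(Z_v:v_1>h)$ tends to $0$ as $h\to\infty$, at any rate; see Lemma~\ref{lem:mixing}. Assumption (E) involves neither weights nor blocks.

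\begin{example}\label{ex:SRN}
Let $(D_n)$ and $Z$ satisfy Assumptions~1 and~2 of \cite{SRN}, which are recalled in Section~\ref{sec:SRN}. We show there that $(D_n)$ is a tempered F{\o}lner sequence, that $Z$ is regularly varying and satisfies (M) and (E), and that $\vartheta_+>0$.
\end{example}

\begin{example}\label{ex:maxstable}
Every stationary max-stable field with $\alpha$-Fr\'echet margins satisfies (M) and (E) along every F{\o}lner sequence. Some of these fields have $\vartheta>0$ and are not covered by Example~\ref{ex:SRN}; see Section~\ref{sec:examples}.
\end{example}

\begin{example}\label{ex:notE}
Assumption (E) does not follow from (M). Section~\ref{sec:examples} gives a field on $\ZZ^2$ with independent columns for which $\vartheta=1$, while the extremal index is $1/2$. Other processes whose extremal index differs from its candidate are found in \cite{BW}.
\end{example}

Fix a regular conditional distribution of $Y$ given its invariant $\sigma$-algebra, and let $\PP^y$ be its value at the realization $y$. Under $\EE^y$, the field $\hat Y$ has law $\PP^y$ and is independent of $Q$. For almost all $y$ this law is stationary, and if $Y$ is ergodic it is the law of $Y$. For $x,x'\in(0,\infty]$ define
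\begin{align*}
F_n(y;x,x')&=\PP\bigl(-a_nx'\le y_vZ_v\le a_nx\ \text{ for all }v\in D_n\bigr),\\
\eta(y;x,x')&=\EE^y\sup_u\Bigl(\frac{(\hat Y_uQ_u)_+}{x}+\frac{(\hat Y_uQ_u)_-}{x'}\Bigr)^\alpha .
\end{align*}
The function $F_n$ describes the joint law of the maximum and minimum of $X$ given $Y=y$. The statement we study is
\begin{equation}\label{eq:limit}
\eta(y;x,x')<\infty\qquad\text{and}\qquad F_n(y;x,x')\to\exp\bigl(-\eta(y;x,x')\bigr).
\end{equation}
We say that \eqref{eq:limit} holds \emph{almost surely} if, for almost all $y$, it holds for all $x,x'$. It holds \emph{in probability} if, for all $x,x'$, the variable $\eta(Y;x,x')$ is almost surely finite and $F_n(Y;x,x')$ converges in probability to the stated limit. The case $x'=\infty$ is \eqref{eq:intro1} with
\[
\eta(y)=\eta(y;1,\infty)=\EE^y\sup_u(\hat Y_uQ_u)_+^\alpha ,
\]
which is \eqref{eq:intro2}. By \emph{Breiman's condition} we mean
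\begin{equation}\label{eq:Breiman}
\lim_{x\to\infty}\frac{\PP(|Y_0Z_0|>x)}{\Fb(x)}=\EE|Y_0|^\alpha<\infty .
\end{equation}
It follows from $\EE\Phi(|Y_0|)<\infty$ by dominated convergence. Other sufficient conditions are given in \cite{DZ}.

\begin{theorem}\label{thm:main}
Assume (M) and (E).
\begin{enumerate}[label=\normalfont(\alph*)]
\item Let $(D_n)$ be tempered. If $\EE\Phi(|Y_0|)<\infty$, or more generally if $\EE^y\Phi(|\hat Y_0|)<\infty$ for almost all $y$, then \eqref{eq:limit} holds almost surely.
\item If Breiman's condition holds, then \eqref{eq:limit} holds in probability.
\end{enumerate}
\end{theorem}

The next theorem is the converse. A \emph{factor of an i.i.d.\ field} is a field of the form $Y_v=f(\tau_v\xi)$ with $\xi$ i.i.d.\ and $f$ measurable. Such a field is stationary and ergodic.

\begin{theorem}\label{thm:sharp}
Let $(D_n)$ be tempered with $\sup_n|D_{n+1}|/|D_n|<\infty$. Assume (M) and $\vartheta>0$, and let $\mu\ne\delta_0$ be a probability measure on $\R$.
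\begin{enumerate}[label=\normalfont(\alph*)]
\item Statement \eqref{eq:limit} holds almost surely for every stationary $Y$ with marginal law $\mu$ if and only if (E) holds and $\int\Phi(|s|)\,\mu(\dd s)<\infty$.
\item Statement \eqref{eq:limit} holds in probability for every stationary $Y$ with marginal law $\mu$ if and only if (E) holds and $Y_0\sim\mu$ satisfies Breiman's condition.
\item Assume (E). If $\int\Phi(|s|)\,\mu(\dd s)=\infty$, there is a factor $Y$ of an i.i.d.\ field, with marginal law $\mu$, such that almost surely
\[
\liminf_{n\to\infty}F_n(Y;x,x)=0\qquad\text{for all }x\in(0,\infty).
\]
If $\vartheta_+>0$ and $\int\Phi(s_+)\,\mu(\dd s)=\infty$, the same is true with $F_n(Y;x,\infty)$ in place of $F_n(Y;x,x)$.
\end{enumerate}
\end{theorem}

The necessity here concerns the class of all fields with marginal law $\mu$. A particular field may satisfy \eqref{eq:limit} under less, as the conditional form of Theorem~\ref{thm:main}(a) shows. Both theorems rest on the following result for deterministic weights, in which (M) is necessary as well.

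\begin{theorem}\label{thm:uniform}
Assumptions (M) and (E) both hold if and only if, for every $K>0$,
\begin{equation}\label{eq:uniform}
\sup_{w\in\WW_n^K}\bigl|P_n(w)-\exp\bigl(-\Lambda^*(w)/|D_n|\bigr)\bigr|\to0 .
\end{equation}
\end{theorem}

In view of \eqref{eq:Phibounds}, the first corollary contains the limit theorem of \cite[Theorem~3.1]{SRN} and evaluates its triple limit.

\begin{corollary}\label{cor:SRN}
Let $(D_n)$ and $Z$ be as in Example~\ref{ex:SRN}, and let $\EE\Phi(|Y_0|)<\infty$. Put $p=\PP(\Theta_0=1)$ and choose $a_n'$ with $|D_n|\PP(Z_0>a'_n)\to1$. Then, for almost all $y$ and all $x>0$,
\[
\PP\Bigl(\max_{v\in D_n}Y_vZ_v\le a'_nx\Bigm|Y=y\Bigr)\to\exp\Bigl(-\frac{x^{-\alpha}}p\,\EE^y\sup_u(\hat Y_uQ_u)_+^\alpha\Bigr).
\]
\end{corollary}

The second corollary settles the endpoint $\gamma=\alpha$.

\begin{corollary}\label{cor:endpoint}
Let $(D_n)$ and $Z$ be as in Theorem~\ref{thm:sharp}, and assume (E). Then \eqref{eq:limit} holds almost surely for every stationary $Y$ with $\EE|Y_0|^\alpha<\infty$ if and only if
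\begin{equation}\label{eq:almostincr}
\sup_{0<s\le x}\frac{s^\alpha\Fb(s)}{x^\alpha\Fb(x)}<\infty .
\end{equation}
\end{corollary}

A condition of the form \eqref{eq:almostincr} is used in \cite{DZ} to obtain \eqref{eq:Breiman}. It holds when $\Fb(x)\sim cx^{-\alpha}$, as is the case for the stochastic recurrence equations of \cite{Kesten}.

\begin{corollary}\label{cor:index}
Assume (M), (E) and Breiman's condition. Let $Y$ be ergodic and independent of $\Theta$, with $\EE(Y_0\Theta_0)_+^\alpha>0$. Then $X$ has extremal index
\[
\theta=\frac{\EE\sup_u(Y_uQ_u)_+^\alpha}{\EE(Y_0\Theta_0)_+^\alpha},
\]
in the sense that $\PP(\max_{D_n}X_v\le a_nx)\to\exp\bigl(-\theta\lim_n|D_n|\PP(X_0>a_nx)\bigr)$ for all $x>0$.
\end{corollary}

\begin{remark}
In Theorem~\ref{thm:main}, temperedness is used only to obtain the pointwise ergodic theorem along $(D_n)$, and that theorem is indispensable. Indeed, if $Z$ is i.i.d.\ standard $\alpha$-Fr\'echet, $a_n=|D_n|^{1/\alpha}$ and $y\ge0$, then $F_n(y;1,\infty)=\exp(-|D_n|^{-1}\sum_{v\in D_n}y_v^\alpha)$.
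\end{remark}

\begin{example}\label{ex:log}
Let $\Fb(x)\sim cx^{-\alpha}(\log x)^{-\beta}$ with $\beta>0$. The exact condition for almost sure convergence is then
\[
\EE\bigl[|Y_0|^\alpha(\log_+|Y_0|)^\beta\bigr]<\infty .
\]
Some laws violate this condition and satisfy Breiman's; see Section~\ref{sec:examples}. For such a marginal law, in the setting of Theorem~\ref{thm:sharp} with (E), statement \eqref{eq:limit} holds in probability for every $Y$, but fails for almost every realization of a suitable ergodic $Y$.
\end{example}

\setcounter{example}{0}
\begin{example}[Continued]
Let $Z_v=\sum_u\psi_u\xi_{v-u}$ be a moving average as in \cite[Example~1]{SRN}, and let $p_\xi=\lim_x\PP(\xi_0>x)/\PP(|\xi_0|>x)$. Then $Q$ is a random shift of $\epsilon\psi/\|\psi\|_\alpha$, where the sign $\epsilon$ equals $1$ with probability $p_\xi$; see \cite{BP}. Hence
\[
\eta(y)=\|\psi\|_\alpha^{-\alpha}\,\EE^y\Bigl[p_\xi\sup_u(\hat Y_u\psi_u)_+^\alpha+(1-p_\xi)\sup_u(\hat Y_u\psi_u)_-^\alpha\Bigr].
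\]
For $Y\equiv1$ this is the formula of Davis and Resnick \cite{DR}. The expression printed in \cite[Section~7]{SRN} has a single supremum outside the sum. The two suprema must be taken separately when $p_\xi<1$ and the products take both signs.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results on point processes}\label{sec:pp}
%%%%%%%%%%%%%%%%%%%%%%%%

Let $B_n^1,\dots,B_n^G$ be disjoint subsets of $D_n$ such that each $(B_n^g)_n$ is F{\o}lner and $|B_n^g|/|D_n|\to b_g>0$. For a realization $y$ of $Y$, define
\[
N_n^g=\sum_{v\in B_n^g}\delta_{y_vZ_v/a_n},\qquad g=1,\dots,G .
\]
We regard these as point processes on $[-\infty,\infty]\setminus\{0\}$ with the vague topology, discarding points at $0$.

\begin{theorem}\label{thm:pp}
Under the assumptions of Theorem~\ref{thm:main}(a), for almost all $y$, the vector $(N_n^1,\dots,N_n^G)$ converges in distribution to $(N^1,\dots,N^G)$. The $N^g$ are independent, and
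\[
N^g\stackrel{\mathcal D}{=}\sum_{i\ge1}\sum_{u\in\Zd}\delta_{(b_g/\Gamma_i)^{1/\alpha}\,\hat Y^i_uQ^i_u}.
\]
Here $(\Gamma_i)$ are the points of a unit rate Poisson process on $(0,\infty)$, the $\hat Y^i$ have law $\PP^y$, the $Q^i$ are copies of $Q$, and all of these are independent.
\end{theorem}

Each cluster of $Z$ is thus multiplied by its own independent sample from the ergodic component of $y$. For $Y\equiv1$ the limit is the Poisson cluster process obtained in \cite{BP,BMMW,DH} under anti-clustering.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of results from Section~\ref{sec:results}}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%

We prove Theorem~\ref{thm:uniform} first, then Theorems~\ref{thm:main} and~\ref{thm:sharp}, and finally the corollaries. We use the limit $\Lambda(w)=\lim_x\PP(M_w(Z)>x)/\Fb(x)$ and the boundary terms $\rho$ and $\kappa$ from Lemmas~\ref{lem:local} and~\ref{lem:Lambda} of Appendix~\ref{app:regvar}. We also use that
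\begin{equation}\label{eq:slice}
s_n:=\max_{c\in\ZZ}|D_n\cap\{v_1=c\}|\le\bigl|D_n\setminus\bigl(D_n+(1,0,\dots,0)\bigr)\bigr|=o(|D_n|).
\end{equation}
The inequality holds because every line in the first coordinate direction that meets $D_n$ has a first point in $D_n$.

\begin{lemma}\label{lem:mixing}
If the strong mixing coefficient $\alpha_1(h)$ between $\sigma(Z_v:v_1\le0)$ and $\sigma(Z_v:v_1>h)$ tends to $0$ as $h\to\infty$, then (M) holds.
\end{lemma}

\begin{proof}
Setting $w$ to zero on $\{c<v_1\le c+h\}$ changes each probability in (M) by at most $hs_n\Fb(a_n/K)$, which tends to $0$. So the upper limit of the supremum in (M) is at most $\alpha_1(h)$ for every $h\in\NN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Assume (M) and (E), and fix $K>0$ and $r,k\in\NN$. All $o(1)$ terms below refer to $n\to\infty$ and are uniform in $w\in\WW_n^K$.

\emph{Step 1: cubes.} Let $\mathcal C_n$ be the family of cubes $rz+C_r$, $z\in\Zd$, that meet $D_n$. The F{\o}lner property gives $r^d|\mathcal C_n|\sim|D_n|$. Put
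\[
U_n(w)=\sum_{C\in\mathcal C_n}\bigl(1-P_n(w1_C)\bigr).
\]
By stationarity and the uniform convergence in Lemma~\ref{lem:Lambda}, we have $U_n(w)=|D_n|^{-1}\sum_C\Lambda(w1_C)+o(1)$. By \eqref{eq:additive} and \eqref{eq:remainder} it follows that
\begin{equation}\label{eq:cubes}
\bigl|U_n(w)-\Lambda^*(w)/|D_n|\bigr|\le K^\alpha\varepsilon_r+o(1),
\end{equation}
where $\varepsilon_r=r^{-d}(\rho(C_r)+\kappa(C_r))\to0$ as $r\to\infty$.

\emph{Step 2: slabs.} For $1\le j<k$, let $c_j$ be the least multiple of $r$ with $|D_n\cap\{v_1<c_j\}|\ge j|D_n|/k$. Put $c_0=-\infty$, $c_k=\infty$ and $S_j=\{v:c_{j-1}\le v_1<c_j\}$. Each cube of $\mathcal C_n$ lies in a single slab $S_j$, and $|D_n\cap S_j|\le|D_n|/k+rs_n$. By \eqref{eq:slice}, for large $n$,
\[
\pi_j(w):=1-P_n(w1_{S_j})\le|D_n\cap S_j|\,\Fb(a_n/K)\le2K^\alpha/k .
\]
Put $V_n(w)=\sum_{j=1}^k\pi_j(w)$. Applying (M) $k-1$ times gives $P_n(w)=\prod_j(1-\pi_j(w))+o(1)$. Since $|1-\pi-e^{-\pi}|\le\pi^2$ on $[0,1]$,
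\begin{equation}\label{eq:slabs}
\bigl|P_n(w)-e^{-V_n(w)}\bigr|\le4K^{2\alpha}/k+o(1).
\end{equation}

\emph{Step 3: monotonicity.} Let $\nu_j(w)$ be the number of cubes $C\in\mathcal C_n$ in $S_j$ with $M_{w1_C}(Z)>a_n$. Then
\[
U_n(w)-V_n(w)=\sum_{j=1}^k\bigl(\EE\nu_j(w)-\PP(\nu_j(w)\ge1)\bigr)=\sum_{j=1}^k\EE\bigl(\nu_j(w)-1\bigr)_+ .
\]
The right-hand side is non-decreasing in $w$. So with $\overline w=K\one_{D_n}$,
\begin{equation}\label{eq:monotone}
0\le U_n(w)-V_n(w)\le U_n(\overline w)-V_n(\overline w).
\end{equation}
By \eqref{eq:cubes} and \eqref{eq:constant}, $U_n(\overline w)\le K^\alpha(\vartheta+\varepsilon_r)+o(1)$. By (E) and \eqref{eq:slabs}, $e^{-V_n(\overline w)}\le e^{-\vartheta K^\alpha}+4K^{2\alpha}/k+o(1)$, and hence
\[
V_n(\overline w)\ge\vartheta K^\alpha-4K^{2\alpha}e^{K^\alpha}/k+o(1).
\]
The right-hand side of \eqref{eq:monotone} is therefore at most $K^\alpha\varepsilon_r+4K^{2\alpha}e^{K^\alpha}/k+o(1)$. Together with \eqref{eq:cubes} and \eqref{eq:slabs}, this bounds the upper limit of the supremum in \eqref{eq:uniform} by
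\[
2K^\alpha\varepsilon_r+4K^{2\alpha}(1+e^{K^\alpha})/k .
\]
Letting $r,k\to\infty$ proves \eqref{eq:uniform}.

Conversely, assume \eqref{eq:uniform}. Taking $w=x^{-1}\one_{D_n}$ and using \eqref{eq:constant} gives (E). Let $B$ be $D_n\cap\{v_1\le c\}$ or $D_n\cap\{v_1>c\}$. Then
\[
|B\triangle(B-u)|\le|D_n\triangle(D_n-u)|+\min\{|u_1|s_n,|D_n|\}.
\]
By dominated convergence, $\rho(B)=o(|D_n|)$ uniformly in $c$. Now (M) follows from \eqref{eq:additive} and \eqref{eq:uniform}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x,x'$ with $x_0=\min\{x,x'\}<\infty$, the remaining case being trivial. Bounding the supremum by the sum, and using that $\PP^y$ is stationary, gives
\begin{equation}\label{eq:etabound}
\eta(y;x,x')\le x_0^{-\alpha}\,\EE^y\sup_u|\hat Y_uQ_u|^\alpha\le x_0^{-\alpha}\,\EE^y|\hat Y_0|^\alpha .
\end{equation}
In both (a) and (b) this is finite for almost all $y$.

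For a field $y$, define the weight $w(y)$ by $w(y)_v\cdot s=(y_vs)_+/x+(y_vs)_-/x'$. Then $F_n(y;x,x')=P_n(w(y)1_{D_n})$ and $\eta(y;x,x')=\EE^yH(w(\hat Y))$. For $K\in\NN$ put $y^K_v=y_v\I{|y_v|\le K}$. The weight $w(y^K)$ is bounded by $K/x_0$. By Theorem~\ref{thm:uniform} and \eqref{eq:local}, uniformly in $y$,
\[
F_n(y^K;x,x')=\exp\Bigl(-\frac1{|D_n|}\sum_{v\in D_n}H\bigl(w(\tau_vy^K)\bigr)\Bigr)+o(1).
\]
Lemma~\ref{lem:ergodic} now gives
\begin{equation}\label{eq:truncated}
F_n(y^K;x,x')\to\exp\bigl(-\EE^yH(w(\hat Y^K))\bigr)
\end{equation}
in probability, and for almost all $y$ if $(D_n)$ is tempered. As $K\to\infty$, the expectation in \eqref{eq:truncated} increases to $\eta(y;x,x')$. Moreover,
\begin{equation}\label{eq:error}
0\le F_n(y^K;x,x')-F_n(y;x,x')\le R_n^K(y):=\sum_{v\in D_n}\I{|y_v|>K}\,\PP\bigl(|y_vZ_0|>a_nx_0\bigr).
\end{equation}

In case (a), the definition of $\Phi$ and Lemma~\ref{lem:ergodic} give, for almost all $y$,
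\begin{equation}\label{eq:errorlimit}
R_n^K(y)\le\Fb(a_nx_0)\sum_{v\in D_n}\Phi(|y_v|)\I{|y_v|>K}\to x_0^{-\alpha}\,\EE^y\bigl[\Phi(|\hat Y_0|)\I{|\hat Y_0|>K}\bigr].
\end{equation}
The limit tends to $0$ as $K\to\infty$. Thus, outside a single null set, \eqref{eq:limit} holds whenever $1/x$ and $1/x'$ are rational. The function $F_n$ is monotone in $(1/x,1/x')$, and $\eta$ is continuous in this pair by \eqref{eq:etabound} and dominated convergence. So \eqref{eq:limit} extends to all $x,x'$.

For (b), dominated convergence with bound $\Phi(K)$ shows that, for any law of $Y_0$,
\begin{equation}\label{eq:boundedpart}
\lim_{s\to\infty}\frac{\PP(|Y_0|\le K,\ |Y_0Z_0|>s)}{\Fb(s)}=\EE\bigl[|Y_0|^\alpha\I{|Y_0|\le K}\bigr].
\end{equation}
Subtracting this from \eqref{eq:Breiman} gives $\EE R_n^K(Y)\to x_0^{-\alpha}\EE[|Y_0|^\alpha\I{|Y_0|>K}]$, which tends to $0$ as $K\to\infty$. With \eqref{eq:truncated} and \eqref{eq:error} this proves (b).
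\end{proof}

We turn to necessity. In the next two lemmas the assumptions of Theorem~\ref{thm:sharp} and (E) are in force. Fix $b\ge1$ such that
\begin{equation}\label{eq:b}
|D_{n+1}|\le b|D_n|\qquad\text{and}\qquad|D_n-D_k|\le b|D_n|\qquad\text{for all $n$ and all }k<n .
\end{equation}
Let $\omega$ be one of the pairs $(1,1)$ and $(1,0)$, so that $\omega\cdot s$ is $|s|$ or $s_+$, and assume that $H(\omega)>0$. Put
\[
g_n(s)=|D_n|\,\Fb(a_n/s),\qquad s>0 .
\]
The first lemma finds a set $B$ such that the weight $s$ on a translate of $B$ is likely to produce an exceedance in $D_n$, and counts the translates that work.

\begin{lemma}\label{lem:block}
For every $L\ge1$ there is $T_L\in(0,\infty)$ with the following property. If $g_n(s)\ge T_L$, there are finite non-empty sets $B,V\subseteq\Zd$ with $|V|/|B|\ge g_n(s)/T_L$ such that
\[
\PP\Bigl(\max_{u\in(v+B)\cap D_n}s\,(\omega\cdot Z_u)\le La_n\Bigr)\le\frac1L\qquad\text{for all }v\in V .
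\]
\end{lemma}

\begin{proof}
Choose $K$ with $\exp(-K^\alpha H(\omega)/(2b))\le1/(2L)$. By Theorem~\ref{thm:uniform} and \eqref{eq:lower}, there is $k_0\ge1$ such that
\begin{equation}\label{eq:dense}
\PP\Bigl(\max_{u\in A}\omega\cdot Z_u\le\frac{a_k}K\Bigr)\le\frac1L\qquad\text{if }k\ge k_0,\ A\subseteq D_k,\ |A|\ge\frac{|D_k|}{2b}.
\end{equation}
Choose $\lambda<\infty$ such that $\lambda\ge|D_k|$ for $k\le k_0$ and $\lambda\ge|D_k|\Fb(a_k/(KL))$ for all $k$. Put $T_L=2b\lambda$.

Suppose that $g_n(s)\ge T_L$, and let $k$ be the least index with $|D_k|\Fb(a_n/s)>\lambda$. By the choice of $\lambda$ we have $k>k_0$ and $\Fb(a_n/s)>\Fb(a_k/(KL))$, so that
\begin{equation}\label{eq:level}
La_n/s<a_k/K .
\end{equation}
By minimality and \eqref{eq:b},
\begin{equation}\label{eq:size}
|D_k|\Fb(a_n/s)\le b\lambda .
\end{equation}
Since $|D_n|\Fb(a_n/s)\ge2b\lambda$, minimality gives $k\le n$, and \eqref{eq:size} gives $k\ne n$.

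Let $B=D_k$, and let $V$ be the set of $v$ with $|(v+B)\cap D_n|\ge|B|/(2b)$. For $v\in V$ the required bound follows from stationarity, \eqref{eq:dense} and \eqref{eq:level}. Next,
\[
\sum_{v\in\Zd}|(v+B)\cap D_n|=|B|\,|D_n| ,
\]
and at most $|D_n-D_k|\le b|D_n|$ terms are non-zero. So the terms with $v\notin V$ contribute at most $|B||D_n|/2$. Each term is at most $|B|$, whence $|V|\ge|D_n|/2$. By \eqref{eq:size}, $|V|/|B|\ge|D_n|\Fb(a_n/s)/(2b\lambda)=g_n(s)/T_L$.
\end{proof}

The second lemma places such sets at random while keeping the marginal law equal to $\mu$. Put
\[
\mu_j=\mu\{s:2^j\le\omega\cdot s<2^{j+1}\},\qquad j\in\NN .
\]

\begin{lemma}\label{lem:plant}
Let $J\subseteq\NN$. For $j\in J$, let $n_j\in\NN$ and $L_j\ge1$ satisfy $g_{n_j}(2^j)\ge T_{L_j}$. Then there are a factor $Y$ of an i.i.d.\ field, independent of $Z$ and with marginal law $\mu$, and independent events $\mathcal G_j$, $j\in J$, such that
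\[
\PP(\mathcal G_j)\ge1-\exp\bigl(-\mu_j\,g_{n_j}(2^j)/T_{L_j}\bigr)
\]
and, almost surely on $\mathcal G_j$,
\[
\PP\Bigl(\max_{u\in D_{n_j}}\omega\cdot(Y_uZ_u)\le L_ja_{n_j}\Bigm|Y\Bigr)\le\frac1{L_j}.
\]
\end{lemma}

\begin{proof}
Let $B_j,V_j$ be given by Lemma~\ref{lem:block} for $(L,n,s)=(L_j,n_j,2^j)$. Take Bernoulli variables $\epsilon_{j,v}$ with mean $\mu_j/|B_j|$ and uniform variables $U_v$, for $j\in J$ and $v\in\Zd$, all independent of each other and of $Z$. Define
\[
\zeta_u=\sup\{2^j:\ j\in J\text{ and }\epsilon_{j,v}=1\text{ for some }v\in u-B_j\},\qquad\sup\emptyset=0 .
\]
For every $j\in\NN$, a union bound gives
\[
\PP(\zeta_0\ge2^j)\le\sum_{i\ge j}\mu_i=\mu\{s:\omega\cdot s\ge2^j\}.
\]
So $\zeta_0$ takes values in $\{0,2,4,8,\dots\}$ almost surely, and it is stochastically dominated by $\omega\cdot Y'$ with $Y'\sim\mu$. Choose a coupling with $\zeta_0\le\omega\cdot Y'$, and let $f(t,\cdot)$ be the quantile function of $Y'$ given $\zeta_0=t$. Then
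\[
Y_u=f(\zeta_u,U_u)
\]
is a factor of the i.i.d.\ field $((\epsilon_{j,v})_{j\in J},U_v)_{v}$. It has marginal law $\mu$, and $\omega\cdot Y_u\ge\zeta_u$ for all $u$ almost surely.

Let $\mathcal G_j$ be the event that $\epsilon_{j,v}=1$ for some $v\in V_j$. These events are independent, and $\PP(\mathcal G_j^c)\le\exp(-\mu_j|V_j|/|B_j|)$, which gives the first bound. If $\epsilon_{j,v}=1$, then for all $u\in v+B_j$ and $z\in\R$,
\[
\omega\cdot(Y_uz)\ge(\omega\cdot Y_u)(\omega\cdot z)\ge2^j(\omega\cdot z).
\]
The second bound now follows from Lemma~\ref{lem:block} and independence from $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We first compare $\Phi$ with the functions $g_n$. For $x\ge a_1$, let $n(x)$ be the largest $n$ with $a_n\le x$. Then $n(x)\to\infty$ as $x\to\infty$, and for all $s>0$,
\begin{equation}\label{eq:compare}
\frac{\Fb(x/s)}{\Fb(x)}\le\frac{\Fb(a_{n(x)}/s)}{\Fb(a_{n(x)+1})}\le c\,g_{n(x)}(s).
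\end{equation}
Here $c=\sup_n(|D_n|\Fb(a_{n+1}))^{-1}$ is finite by \eqref{eq:b}. For $x<a_1$ the left-hand side is at most $1/\Fb(a_1)$. Since $\Phi(s)\to\infty$, it follows that $\Phi(s)\le c\sup_ng_n(s)$ for all large $s$.

\emph{Part (c).} Take $\omega=(1,1)$ for the first claim and $\omega=(1,0)$ for the second. Since $\Phi(2^{j+1})\le\Phi(2)\Phi(2^j)$, the hypothesis gives $\sum_j\mu_j\Phi(2^j)=\infty$. For all large $j$, choose $n_j$ with $g_{n_j}(2^j)\ge\Phi(2^j)/(2c)$. Then
\[
g_{n_j}(2^j)\to\infty\qquad\text{and}\qquad\sum_j\mu_j\,g_{n_j}(2^j)=\infty .
\]
Also $n_j\to\infty$, because $g_n\le|D_n|$. We can therefore choose disjoint finite sets $J_1,J_2,\ldots\subseteq\NN$ such that, for each $L\in\NN$,
\[
g_{n_j}(2^j)\ge T_L\ \text{ for }j\in J_L,\qquad\sum_{j\in J_L}\mu_j\,g_{n_j}(2^j)\ge T_L .
\]
Apply Lemma~\ref{lem:plant} with $J=\bigcup_LJ_L$ and $L_j=L$ for $j\in J_L$. The events $\bigcup_{j\in J_L}\mathcal G_j$ are independent, and each has probability at least $1-e^{-1}$. By the Borel--Cantelli lemma, infinitely many $\mathcal G_j$ occur almost surely. Along these $j$ we have $L_j\to\infty$ and $n_j\to\infty$, which proves (c).

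\emph{Parts (a) and (b).} Sufficiency is Theorem~\ref{thm:main}. To see that (E) is necessary in both parts, take $Y_v=Y_0\sim\mu$ for all $v$. Then $\eta(y;x,x)=\vartheta|y_0|^\alpha x^{-\alpha}$. Suppose that \eqref{eq:limit} holds in probability. Every subsequence then has a further subsequence along which, for some $y_0\ne0$ and all rational $x>0$,
\[
\PP\Bigl(\max_{v\in D_n}|Z_v|\le a_nx/|y_0|\Bigr)\to\exp(-\vartheta|y_0|^\alpha x^{-\alpha}).
\]
By monotonicity, (E) holds along that further subsequence. Hence (E) holds. Part (a) now follows from (c).

It remains to show that Breiman's condition is necessary in (b). Put $m=\int|s|^\alpha\mu(\dd s)$ and $\omega=(1,1)$. For i.i.d.\ $Y$, conditioning on $Q$ gives $\eta(Y;1,1)\ge\vartheta m$. So $m<\infty$ is necessary.

Suppose that $m<\infty$ and \eqref{eq:Breiman} fails. By \eqref{eq:boundedpart}, the lower limit of the ratio in \eqref{eq:Breiman} is at least $m$. Its upper limit therefore exceeds $m+\varepsilon$ for some $\varepsilon>0$. By \eqref{eq:boundedpart} and \eqref{eq:compare}, for every $j_0\in\NN$,
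\[
\varepsilon<\limsup_{x\to\infty}\sum_{j\ge j_0}\mu_j\frac{\Fb(x/2^{j+1})}{\Fb(x)}\le c\,\Phi(2)\limsup_{n\to\infty}\sum_{j\ge j_0}\mu_j\,g_n(2^j).
\]
Put $\varepsilon'=\varepsilon/(c\Phi(2))$ and $L=2e^m$. Since $g_n$ is non-decreasing and $g_n(s)\to s^\alpha$, we have $g_n(2^j)\ge T_L$ once $j$ and $n$ are both large. We can thus choose, inductively, integers $k_1<k_2<\cdots$ and disjoint finite sets $J_1,J_2,\dots$ with
\[
g_{k_i}(2^j)\ge T_L\ \text{ for }j\in J_i,\qquad\sum_{j\in J_i}\mu_j\,g_{k_i}(2^j)>\varepsilon' .
\]
Apply Lemma~\ref{lem:plant} with $n_j=k_i$ and $L_j=L$ for $j\in J_i$. For every $i$,
\[
\PP\bigl(F_{k_i}(Y;1,1)\le e^{-m}/2\bigr)\ge1-\exp(-\varepsilon'/T_L)>0 .
\]
This $Y$ is ergodic, so $\exp(-\eta(Y;1,1))\ge e^{-m}$ by \eqref{eq:etabound}. Hence \eqref{eq:limit} does not hold in probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SRN}]
By Lemma~\ref{lem:SRN} below, Theorem~\ref{thm:main}(a) applies with $a_n=p^{-1/\alpha}a_n'$. The probability in question is $F_n(y;p^{1/\alpha}x,\infty)$.
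\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:endpoint}]
The supremum in \eqref{eq:almostincr} equals $\sup_{s\ge1}\Phi(s)/s^\alpha$. If it is finite, Theorem~\ref{thm:main}(a) applies. Otherwise choose $s_i\ge1$ with $\Phi(s_i)\ge2^is_i^\alpha$, and let $\mu$ be proportional to $\sum_i2^{-i}s_i^{-\alpha}\delta_{s_i}$. Then $\mu$ has a finite moment of order $\alpha$, and Theorem~\ref{thm:sharp}(c) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
Theorem~\ref{thm:main}(b) and bounded convergence give $\PP(\max_{D_n}X_v\le a_nx)\to\exp(-x^{-\alpha}\EE\sup_u(Y_uQ_u)_+^\alpha)$. By dominated convergence, $|D_n|\PP(Y_0^KZ_0>a_nx)\to x^{-\alpha}\EE(Y_0^K\Theta_0)_+^\alpha$. Removing the truncation changes the left-hand side by at most $\EE R_n^K(Y)$, with $x_0=x$. Letting $K\to\infty$ gives $|D_n|\PP(X_0>a_nx)\to x^{-\alpha}\EE(Y_0\Theta_0)_+^\alpha$.
\end{proof}

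%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of results from Section~\ref{sec:pp}}\label{sec:proofpp}
%%%%%%%%%%%%%%%%%%%%%%%%

We use the standard fact that a Laplace functional is the avoidance probability of a thinned process. For monotone test functions, thinning amounts to choosing random weights, so Theorem~\ref{thm:uniform} applies.

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
Let $\mathcal F$ be the countable class of finite linear combinations, with positive rational coefficients, of the indicators of $(x,\infty]$ and $[-\infty,-x)$ with rational $x>0$. Fix $f_1,\dots,f_G\in\mathcal F$, all vanishing on $[-x_0,x_0]$, and put
\[
\Psi_g(y)=\int_0^\infty\EE\Bigl[1-\exp\Bigl(-\sum_uf_g(ry_uQ_u)\Bigr)\Bigr]\alpha r^{-\alpha-1}\,\dd r .
\]
We claim that, for almost all $y$,
\begin{equation}\label{eq:Laplace}
\mathcal L_n(y):=\EE\exp\Bigl(-\sum_g\int f_g\,\dd N_n^g\Bigr)\to\exp\Bigl(-\sum_gb_g\,\EE^y\Psi_g(\hat Y)\Bigr).
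\end{equation}
The right-hand side is the joint Laplace functional of $(N^1,\dots,N^G)$. The mean measure of $N^g$ has a density and gives mass at most $b_gx^{-\alpha}\EE^y|\hat Y_0|^\alpha<\infty$ to $\{|s|>x\}$. So \eqref{eq:Laplace}, for all choices of $f_g\in\mathcal F$, gives joint convergence in distribution of the counts in rational half-lines, and hence in their differences. This implies the theorem; see \cite[Chapter~4]{Kal}.

Suppose first that $|y_v|\le K$ for all $v$. Let $(E_v)$ be i.i.d.\ standard exponential variables, independent of $Z$ and $Q$. The set $\{s:f_g(y_vs)>E_v\}$ is a union of at most two open half-lines, disjoint from $[-x_0/K,x_0/K]$. It therefore equals $\{s:W_v^g\cdot s>1\}$ for a random weight $W^g$ bounded by $K'=K/x_0$, where $W_v^g$ depends only on $y_v$ and $E_v$. Put $W^{(n)}=\sum_gW^g1_{B_n^g}$. By Theorem~\ref{thm:uniform},
\begin{align*}
\mathcal L_n(y)&=\PP\bigl(f_g(y_vZ_v/a_n)\le E_v\text{ for all }g\text{ and all }v\in B_n^g\bigr)\\
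&=\EE P_n(W^{(n)})=\EE\exp\bigl(-\Lambda^*(W^{(n)})/|D_n|\bigr)+o(1).
\end{align*}
By \eqref{eq:onesite}, changing one $E_v$ changes $\Lambda^*(W^{(n)})$ by at most $(K')^\alpha$. The Efron--Stein inequality then bounds the variance of $\Lambda^*(W^{(n)})/|D_n|$ by $(K')^{2\alpha}/|D_n|$, so we may replace this variable by its mean. The identity $t^\alpha=\int_0^\infty\I{rt>1}\alpha r^{-\alpha-1}\dd r$ gives $\EE H(\tau_vW^g)=\Psi_g(\tau_vy)$. By \eqref{eq:local} and \eqref{eq:additive} we obtain
\begin{equation}\label{eq:Laplacebounded}
\mathcal L_n(y)=\exp\Bigl(-\frac1{|D_n|}\sum_g\sum_{v\in B_n^g}\Psi_g(\tau_vy)\Bigr)+o(1).
\end{equation}

For general $y$, apply \eqref{eq:Laplacebounded} to the truncation $y^K$, and note that $\Psi_g(y^K)\le(K')^\alpha$. Each $(B_n^g)$ is tempered, since $B_n^g\subseteq D_n$ and $\inf_n|B_n^g|/|D_n|>0$. By Lemma~\ref{lem:ergodic}, for almost all $y$,
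\[
\mathcal L_n(y^K)\to\exp\Bigl(-\sum_gb_g\,\EE^y\Psi_g(\hat Y^K)\Bigr).
\]
As $K\to\infty$ we have $\Psi_g(\hat Y^K)\uparrow\Psi_g(\hat Y)$. Also $|\mathcal L_n(y)-\mathcal L_n(y^K)|\le R_n^K(y)$, so \eqref{eq:errorlimit} completes the proof of \eqref{eq:Laplace}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example~\ref{ex:SRN}: Fields with mixing approximations}\label{sec:SRN}
%%%%%%%%%%%%%%%%%%%%%%%%

In this section we do not assume in advance that $(D_n)$ is F{\o}lner or that $Z$ is jointly regularly varying. We use the following consequences of Assumptions~1 and~2 of \cite{SRN}.

\begin{enumerate}[label=(S\arabic*)]
\item There are increasing boxes $D_n'\supseteq D_n$ with $|D_n'|\le c|D_n|$. For each $n$, there is a regular tiling of $\Zd$ by translates of a box $J^n$ with side lengths $t_{n,\ell}\to\infty$ and $|J^n|=o(|D_n|)$. The tiles contained in $D_n$ cover all but $o(|D_n|)$ of its points.

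\item $Z$ is stationary and $\PP(Z_0>x)/\Fb(x)\to p>0$. There are stationary regularly varying fields $Z^t$, $t\in\NN$, of index $\alpha$, such that $\PP(|Z_0^t|>x)/\Fb(x)$ has a limit in $(0,\infty)$. There are numbers $\epsilon_t\to0$ and $x_t$ such that, for both signs, all $v$ and all $x\ge x_t$,
\[
\PP\bigl(\{\pm Z_v>x\}\triangle\{\pm Z_v^t>x\}\bigr)\le\tfrac12\epsilon_t\Fb(x).
\]

\item Let $\alpha^t(\boldsymbol h)$ be the strong mixing coefficient of $Z^t$ over $\boldsymbol h$-separated sets. Then $\alpha^t(\boldsymbol h)\to0$ as all $h_\ell\to\infty$, and $\alpha^t(\boldsymbol\gamma_n^t)|D_n|/|J^n|\to0$ for some vectors with $\gamma^t_{n,\ell}=o(t_{n,\ell})$.

\item Put $A^n=\{u\succ0:|u_\ell|\le t_{n,\ell}\text{ for all }\ell\}$ and $A^{(m)}=\{u\in B^{(m)}:u\succ0\}$. For all $t$ and $x>0$,
\[
\delta_{t,m}(x):=\limsup_{n\to\infty}|D_n|\,\PP\Bigl(|Z_0^t|>a_nx,\ \max_{u\in A^n\setminus A^{(m)}}|Z_u^t|>a_nx\Bigr)\to0\quad\text{as }m\to\infty .
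\]
\end{enumerate}

The bound in (S2) follows from items (iv) and (v) of \cite[Assumption~2]{SRN} and the identity $\PP(A\triangle A')=\PP(A)+\PP(A')-2\PP(A\cap A')$. We follow two conventions that are used in the proofs of \cite{SRN}. First, the law of $(Z_v,Z_v^t)$ does not depend on $v$. Secondly, two sets are $\boldsymbol h$-separated if every point of one differs from every point of the other by more than $h_\ell$ in \emph{some} coordinate $\ell$. The printed definition asks for this in every coordinate, but it is applied there to boxes in a common row. The details of Example~\ref{ex:notE} in Section~\ref{sec:examples} show that the present reading is needed for their theorem.

\begin{lemma}\label{lem:SRN}
Under (S1)--(S4), the sequence $(D_n)$ is F{\o}lner and tempered, $Z$ is regularly varying and satisfies (M) and (E), and $\vartheta_+>0$.
\end{lemma}

\begin{proof}
\emph{Geometry.} The symmetric difference of $D_n$ and its unit shift in direction $\ell$ has at most $2|D_n|/t_{n,\ell}+o(|D_n|)$ points. So $(D_n)$ is F{\o}lner. It is tempered because $\bigcup_{k<n}(D_n-D_k)\subseteq D_n'-D_n'$ and $|D_n'-D_n'|\le2^dc|D_n|$.

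\emph{Regular variation.} By (S2), $\Fb$ is regularly varying. If $w$ is bounded by $K$ and vanishes outside a finite set $B$, then (S2) also gives
\begin{equation}\label{eq:approx}
\bigl|\PP(M_w(Z)>x)-\PP(M_w(Z^t)>x)\bigr|\le\epsilon_t|B|\,\Fb(x/K),\qquad x\ge Kx_t .
\end{equation}
By Lemma~\ref{lem:Lambda} for $Z^t$, the limit $\Lambda^t(w)=\lim_x\PP(M_w(Z^t)>x)/\Fb(x)$ exists. Letting $x\to\infty$ and then $t\to\infty$ in \eqref{eq:approx}, after dividing by $\Fb(x)$, shows that $\Lambda(w)=\lim_x\PP(M_w(Z)>x)/\Fb(x)$ exists. Moreover $|\Lambda(w)-\Lambda^t(w)|\le\epsilon_tK^\alpha|B|$.

Consider the non-negative vector $\xi=((Z_v)_+,(Z_v)_-)_{v\in B}$. We have shown that $\PP(x^{-1}\xi\in\cdot)/\Fb(x)$ converges on the complement of every rectangle $[0,\boldsymbol s]$ with $\boldsymbol s>0$. This implies regular variation of $\xi$; see \cite[Section~6.1]{Resnick}. Hence $Z$ is regularly varying. By \eqref{eq:constant}, the limit $\vartheta^t=\lim_rr^{-d}\Lambda^t(\one_{C_r})$ exists and $|\vartheta-\vartheta^t|\le\epsilon_t$.

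\emph{Assumption (M).} By (S3) and the proof of Lemma~\ref{lem:mixing}, each $Z^t$ satisfies (M) with the constants $a_n$. By \eqref{eq:approx}, the upper limit of the supremum in (M) for $Z$ is at most $2\epsilon_tK^\alpha$. Let $t\to\infty$.

\emph{Assumption (E).} Fix $t$ and $x$, and put $u_n=a_nx$. By \eqref{eq:approx} and $|\vartheta-\vartheta^t|\le\epsilon_t$, it suffices to prove
\begin{equation}\label{eq:Et}
\PP\Bigl(\max_{v\in D_n}|Z_v^t|\le u_n\Bigr)\to\exp(-\vartheta^tx^{-\alpha}).
\end{equation}
This is the classical blocking argument. Let $k_n$ be the number of tiles in $D_n$. Remove the last $\lceil\gamma_{n,\ell}^t\rceil$ layers in each direction $\ell$ from every tile. What remains are $\boldsymbol\gamma_n^t$-separated translates of a box $I^n$, with $k_n|I^n|\sim|D_n|$. Put $\pi_n=\PP(\max_{I^n}|Z^t_v|>u_n)$, so that $\pi_n\to0$ and $k_n\pi_n$ is bounded. By (S3), the probability in \eqref{eq:Et} equals
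\[
(1-\pi_n)^{k_n}+o(1)=e^{-k_n\pi_n}+o(1).
\]
Covering $I^n$ by $(1+o(1))|I^n|r^{-d}$ translates of $C_r$, and then letting $r\to\infty$, gives $\limsup_nk_n\pi_n\le\vartheta^tx^{-\alpha}$.

For the lower bound, put
\[
\theta_m=\Lambda^t(\one_{A^{(m)}\cup\{0\}})-\Lambda^t(\one_{A^{(m)}})=\lim_{s\to\infty}\frac{\PP(|Z_0^t|>s\ge\max_{A^{(m)}}|Z_u^t|)}{\Fb(s)}.
\]
Decomposing according to the last exceedance in $C_r$ gives $\Lambda^t(\one_{C_r})\le r^d\theta_m+O(r^{d-1})$. Hence $\theta_m\ge\vartheta^t$. The events $\{|Z_v^t|>u_n\ge\max_{v+A^n}|Z_u^t|\}$, $v\in I^n$, are disjoint, so
\[
\liminf_{n\to\infty}k_n\pi_n\ge\theta_mx^{-\alpha}-\delta_{t,m}(x)\ge\vartheta^tx^{-\alpha}-\delta_{t,m}(x).
\]
Letting $m\to\infty$ proves \eqref{eq:Et}.

\emph{Positivity.} Choose $t$ and then $m$ with $\epsilon_t+\delta_{t,m}(1)<p/4$. Call a site $v$ \emph{good} if
\[
Z_v>a_n,\qquad Z_v^t>a_n,\qquad\max_{u\in v+(A^n\setminus A^{(m)})}|Z_u^t|\le a_n .
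\]
Let $\nu_{n,r}$ be the number of good sites in $C_r$. Once all $t_{n,\ell}\ge r$, every good site in $C_r$ lies in $v^*+B^{(m)}$, where $v^*$ is the last one. With (S2) and (S4) this gives
\begin{equation}\label{eq:good}
\nu_{n,r}\le(2m+1)^d\ \text{ for large }n,\qquad\liminf_{n\to\infty}|D_n|\,\EE\nu_{n,r}\ge\tfrac34pr^d .
\end{equation}
Since $\nu_{n,r}\ge1$ implies $\max_{C_r}Z_v>a_n$, we get $\Lambda((1,0)1_{C_r})\ge\frac34pr^d(2m+1)^{-d}$. By \eqref{eq:constant}, $\vartheta_+>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples~\ref{ex:maxstable}--\ref{ex:log}: Max-stable fields and two counterexamples}\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%

\paragraph{Example~\ref{ex:maxstable}.}
Let $Z$ be stationary and max-stable with $\alpha$-Fr\'echet margins. It is regularly varying, and for finitely supported $w$ the variable $M_w(Z)$ is $\alpha$-Fr\'echet or zero. Comparing tails gives
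\[
P_n(w)=\PP(Z_0\le a_n)^{\Lambda(w)} .
\]
By Lemma~\ref{lem:Lambda}, $\Lambda(w)=\Lambda^*(w)+o(|D_n|)$ uniformly on $\WW_n^K$. So \eqref{eq:uniform} holds, and Theorem~\ref{thm:uniform} gives (M) and (E).

Now take $Z_v=\max\{\xi_v,\zeta\}$, where $\zeta$ and the $\xi_v$ are i.i.d.\ $\alpha$-Fr\'echet. The field $\Theta$ is the indicator of the origin or identically $1$, each with probability $1/2$. Thus $p=1$ and $\vartheta=1/2$. If (S1)--(S4) held for some fields $Z^t$, the first part of \eqref{eq:good} would give
\[
|D_n|\,\EE\nu_{n,r}\le|D_n|\bigl((2m+1)^d\,\PP(\zeta>a_n)+r^d\,\PP(\xi_0>a_n)\bigr)\to\tfrac12(2m+1)^d+\tfrac12r^d .
\]
For large $r$ this contradicts the second part of \eqref{eq:good}.

\paragraph{Example~\ref{ex:notE}.}
Let $d=2$ and $Z_{(i,j)}=S_i\xi_{i,j}$. All variables are independent, $\PP(S_i>x)=1/x$ for $x\ge1$, and the $\xi_{i,j}$ are standard $1$-Fr\'echet. The columns are independent, so (M) holds. We have
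\[
\Fb(x)=\EE\min\{1,\xi_{0,0}/x\}\sim x^{-1}\log x .
\]
Since $\EE\min\{\xi_{0,0},\xi_{0,1}\}<\infty$, we also have $\PP(Z_v>x\mid Z_0>x)=O(1/\log x)$ uniformly in $v\ne0$. So $Z$ is regularly varying, $\Theta$ is the indicator of the origin, and $\vartheta=1$.

Take $D_n=B^{(n)}$, $N=2n+1$ and $a_n=2N^2\log N$. The maximum of a column of $D_n$ has the law of $NZ_0$, so
\[
\PP\Bigl(\max_{v\in D_n}Z_v\le a_nx\Bigr)=\bigl(1-\Fb(a_nx/N)\bigr)^N\to\exp\Bigl(-\frac1{2x}\Bigr).
\]
Thus (E) fails. With $Z^t=Z$ and $|J^n|=o(\log n)$, this field satisfies (S1), (S2) and (S4), and it is independent over sets that are separated in every coordinate. Mixing over such sets alone is therefore not enough in (S3).

\paragraph{Example~\ref{ex:log}.}
Here $\Fb(x)$ lies between two constant multiples of $x^{-\alpha}(1+\log x)^{-\beta}$ for $x\ge1$. Let $s\ge1$. For $x\ge s$, the ratio $\Fb(x/s)/\Fb(x)$ is of order
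\[
s^\alpha\Bigl(\frac{1+\log x}{1+\log(x/s)}\Bigr)^\beta ,
\]
which is largest at $x=s$. For $x<s$ the ratio is at most $1/\Fb(s)$. So $\Phi(s)$ is of order $s^\alpha(1+\log s)^\beta$, which gives the stated moment condition.

Put $s_i=\exp(2^i)$, and let $\mu$ be proportional to $\sum_{i\ge1}(i\Phi(s_i))^{-1}\delta_{s_i}$. Then $\int\Phi\,\dd\mu=\infty$ and $\int s^\alpha\mu(\dd s)<\infty$. We claim that
\[
\sup_{x\ge e}\ \sum_{i\ge1}\frac{\Fb(x/s_i)}{\Fb(x)\,\Phi(s_i)}<\infty .
\]
The terms with $s_i\le\sqrt x$ are $O(2^{-i\beta})$. At most one $s_i$ lies in $(\sqrt x,x]$, and its term is at most $1$. The terms with $s_i>x$ are $O((x/s_i)^\alpha)$, and their sum is bounded. This proves the claim. Consequently, the atoms $s_i$ with $i\ge i_0$ contribute $O(1/i_0)$ to the ratio in \eqref{eq:Breiman}, uniformly in $x\ge e$. With \eqref{eq:boundedpart}, this shows that $\mu$ satisfies Breiman's condition.

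\appendix

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ergodic theory}\label{app:ergodic}
%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lemma}\label{lem:ergodic}
Let $Y$ be stationary, let $(D_n)$ be F{\o}lner, and let $h\ge0$ be a measurable function on $\R^{\Zd}$. Consider the convergence
\[
\frac1{|D_n|}\sum_{v\in D_n}h(\tau_vy)\to\EE^yh(\hat Y).
\]
If $h$ is bounded, it holds in probability under the law of $Y$. If $(D_n)$ is tempered and $\EE^yh(\hat Y)<\infty$ for almost all $y$, it holds for almost all $y$.
\end{lemma}

\begin{proof}
The first claim is the mean ergodic theorem. For $\EE h(Y)<\infty$, the second claim is Lindenstrauss' pointwise ergodic theorem for tempered F{\o}lner sequences \cite[Theorem~1.2]{Lind}. In general, apply that theorem to $h$ times the indicator of the invariant set $\{y:\EE^yh(\hat Y)\le L\}$, for each $L\in\NN$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results on regular variation}\label{app:regvar}
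%%%%%%%%%%%%%%%%%%%%%%%%

In this appendix $Z$ is any stationary regularly varying field. For finite $B\subseteq\Zd$ put
\[
\rho(B)=\sum_uq_u\,|B\triangle(B-u)| .
\]
This quantity is translation invariant. By dominated convergence, $\rho(B_n)=o(|B_n|)$ for every F{\o}lner sequence $(B_n)$.

\begin{lemma}\label{lem:local}
Let $w$ be bounded by $K$ and let $B$ be finite. Then
\begin{equation}\label{eq:local}
\Bigl|\Lambda^*(w1_B)-\sum_{v\in B}H(\tau_vw)\Bigr|\le K^\alpha\rho(B).
\end{equation}
If $w$ vanishes outside the union of the disjoint finite sets $B_1,\dots,B_k$, then
\begin{equation}\label{eq:additive}
0\le\sum_i\Lambda^*(w1_{B_i})-\Lambda^*(w)\le K^\alpha\sum_i\rho(B_i).
\end{equation}
For every constant weight $\omega$,
\begin{equation}\label{eq:lower}
\Lambda^*(\omega1_B)\ge H(\omega)\,|B| .
\end{equation}
\end{lemma}

\begin{proof}
If $w$ and $w'$ are bounded by $K$ and agree outside a set $A$, then
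\begin{equation}\label{eq:onesite}
|H(\tau_vw)-H(\tau_vw')|\le K^\alpha\sum_uq_u\I{u+v\in A}.
\end{equation}
Compare $w1_B$ with $w$ when $v\in B$, and with the zero weight when $v\notin B$. Summing over $v$ gives \eqref{eq:local}. The lower bound in \eqref{eq:additive} holds because a maximum is at most a sum. The upper bound follows from \eqref{eq:local}, since $\sum_i\sum_{v\in B_i}H(\tau_vw)\le\Lambda^*(w)$. Finally,
\[
\Lambda^*(\omega1_B)=\EE\sum_v\sup_u\I{u+v\in B}(\omega\cdot Q_u)^\alpha\ge\EE\sup_u\sum_v\I{u+v\in B}(\omega\cdot Q_u)^\alpha=H(\omega)|B| .\qedhere
\]
\end{proof}

The next lemma shows that the event $\{\|\Theta\|_\alpha=\infty\}$ does not affect maxima to first order. The splitting it uses corresponds to the decomposition of a tail measure into dissipative and conservative parts; see \cite{DHS}. The last step of the proof follows \cite[Section~3]{WS}.

\begin{lemma}\label{lem:Lambda}
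Let $B$ be finite and $K>0$. The limit $\Lambda(w)=\lim_{x\to\infty}\PP(M_w(Z)>x)/\Fb(x)$ exists uniformly over the weights $w$ that are bounded by $K$ and vanish outside $B$. It satisfies
\begin{equation}\label{eq:remainder}
0\le\Lambda(w)-\Lambda^*(w)\le K^\alpha\kappa(B),
\end{equation}
where $\kappa$ is translation invariant and $\kappa(B_n)=o(|B_n|)$ for every F{\o}lner sequence $(B_n)$. In particular, for such a sequence and every constant weight $\omega$,
\begin{equation}\label{eq:constant}
\lim_{n\to\infty}\frac{\Lambda(\omega1_{B_n})}{|B_n|}=\lim_{n\to\infty}\frac{\Lambda^*(\omega1_{B_n})}{|B_n|}=H(\omega).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Theta^v=\tau_{-v}\Theta$ for the spectral tail field centered at $v$, and put
\[
\Delta_v(z)=\Bigl((w_v\cdot z_v)^\alpha-\max_{u\succ v}(w_u\cdot z_u)^\alpha\Bigr)_+ .
\]
These functions telescope to $\sum_v\Delta_v=M_w^\alpha$. Decomposing according to the last exceedance gives
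\[
\PP(M_w(Z)>x)=\sum_{v\in B}\PP\Bigl(w_v\cdot Z_v>x\ge\max_{u\succ v}w_u\cdot Z_u\Bigr).
\]
The event with index $v$ implies $|Z_v|>x/K$. Condition on this, and note that $R$ has a continuous law. After division by $\Fb(x)$, the term with index $v$ converges to
\[
K^\alpha\,\PP\Bigl(R\,(w_v\cdot\Theta^v_v)>K\ge R\max_{u\succ v}w_u\cdot\Theta_u^v\Bigr)=\EE\Delta_v(\Theta^v).
\]
So $\Lambda(w)=\sum_v\EE\Delta_v(\Theta^v)$, which is continuous in $w$. The functions $w\mapsto\PP(M_w(Z)>x)/\Fb(x)$ are non-decreasing in each of the $2|B|$ coordinates of $w$. Comparison with a finite grid therefore shows that the convergence is uniform.

Call a measurable function $G\ge0$ homogeneous if $G(cz)=c^\alpha G(z)$ for $c>0$. For such $G$, formula \eqref{eq:timechange}, applied to $G\circ\tau_{-u}$ at the site $v-u$, gives
\begin{equation}\label{eq:symmetric}
\EE\bigl[G(\Theta^u)\I{\Theta^u_v\ne0}\bigr]=\EE\bigl[G(\Theta^v)\I{\Theta^v_u\ne0}\bigr].
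\end{equation}
Let $(G_v)$ and $(G_v')$ be two families of homogeneous functions with the same finite sum $G$, such that $G_v(z)=G_v'(z)=0$ when $z_v=0$. Apply \eqref{eq:symmetric} to $G_uG_v'/G$, with $0/0=0$, and sum over $u$ and $v$. This yields
\begin{equation}\label{eq:families}
\sum_u\EE G_u(\Theta^u)=\sum_v\EE G_v'(\Theta^v).
\end{equation}

Let $S=\{z:\|z\|_\alpha<\infty\}$. The family $\Delta_v1_S$ has the same sum as the family $M_w(z)^\alpha|z_v|^\alpha\|z\|_\alpha^{-\alpha}1_S(z)$. By \eqref{eq:families},
\[
\sum_v\EE(\Delta_v1_S)(\Theta^v)=\sum_v\EE M_w(\tau_{-v}Q)^\alpha=\Lambda^*(w).
\]
For $v\in A\subseteq\Zd$, let $T_v(A)$ be the set of $z$ such that $z_v\ne0$, $|z_u|\le|z_v|$ for all $u\in A$, and $|z_u|<|z_v|$ for all $u\in A$ with $u\prec v$. The family $\Delta_v1_{S^c}$ has the same sum as the family $M_w^\alpha1_{T_v(B)\setminus S}$, $v\in B$. If $\Theta^v\in T_v(B)$, then $M_w(\Theta^v)\le K$. So \eqref{eq:families} gives \eqref{eq:remainder} with
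\[
\kappa(B)=\sum_{v\in B}\PP\bigl(\Theta\in T_0(B-v)\setminus S\bigr).
\]

If $(B_n)$ is F{\o}lner, then $B^{(m)}\subseteq B_n-v$ for all but $o(|B_n|)$ sites $v\in B_n$. Hence
\[
\limsup_{n\to\infty}\frac{\kappa(B_n)}{|B_n|}\le\inf_m\PP\bigl(\Theta\in T_0(B^{(m)})\setminus S\bigr)=\PP\bigl(\Theta\in T_0(\Zd)\setminus S\bigr).
\]
The last probability is $0$. Indeed, by \eqref{eq:timechange} and the disjointness of the sets $T_v(\Zd)$,
\[
\EE\bigl[\|\Theta\|_\alpha^\alpha\,\I{\Theta\in T_0(\Zd)}\bigr]=\sum_v\PP\bigl(\Theta\in T_{-v}(\Zd)\bigr)\le1 .
\]
Finally, \eqref{eq:constant} follows from \eqref{eq:local} and \eqref{eq:remainder}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BW} S. Bai and Y. Wang. Tail processes for stable-regenerative multiple-stable model. arXiv:2110.07499.

\bibitem{BP} B. Basrak and H. Planini\'c. Compound Poisson approximation for regularly varying fields with application to sequence alignment. \emph{Bernoulli} 27 (2021), 1371--1408.

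\bibitem{BS} B. Basrak and J. Segers. Regularly varying multivariate time series. \emph{Stochastic Process. Appl.} 119 (2009), 1055--1080.

\bibitem{BD} D. Blackwell and L. E. Dubins. A converse to the dominated convergence theorem. \emph{Illinois J. Math.} 7 (1963), 508--514.

\bibitem{Breiman} L. Breiman. On some limit theorems similar to the arc-sin law. \emph{Theory Probab. Appl.} 10 (1965), 323--331.

\bibitem{BMMW} G. Buritic\'a, N. Meyer, T. Mikosch and O. Wintenberger. Some variations on the extremal index. arXiv:2106.05117.

\bibitem{DH} R. A. Davis and T. Hsing. Point process and partial sum convergence for weakly dependent random variables with infinite variance. \emph{Ann. Probab.} 23 (1995), 879--917.

\bibitem{DM} R. A. Davis and T. Mikosch. Point process convergence of stochastic volatility processes with application to sample autocorrelation. \emph{J. Appl. Probab.} 38A (2001), 93--104.

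\bibitem{DR} R. A. Davis and S. I. Resnick. Limit theory for moving averages of random variables with regularly varying tail probabilities. \emph{Ann. Probab.} 13 (1985), 179--195.

\bibitem{DZ} D. Denisov and B. Zwart. On a theorem of Breiman and a class of random difference equations. \emph{J. Appl. Probab.} 44 (2007), 1031--1046.

\bibitem{DHS} C. Dombry, E. Hashorva and P. Soulier. Tail measure and tail spectral process of regularly varying time series. arXiv:1710.08358.

\bibitem{Husler} J. H\"usler. Extreme values of non-stationary random sequences. \emph{J. Appl. Probab.} 23 (1986), 937--950.

\bibitem{Kal} O. Kallenberg. \emph{Random Measures, Theory and Applications}. Springer, 2017.

\bibitem{Kesten} H. Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131 (1973), 207--248.

\bibitem{Lead} M. R. Leadbetter. Extremes and local dependence in stationary sequences. \emph{Z. Wahrsch. Verw. Gebiete} 65 (1983), 291--306.

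\bibitem{Lind} E. Lindenstrauss. Pointwise theorems for amenable groups. \emph{Invent. Math.} 146 (2001), 259--295.

\bibitem{Maker} P. T. Maker. The ergodic theorem for a sequence of functions. \emph{Duke Math. J.} 6 (1940), 27--30.

\bibitem{MR} T. Mikosch and M. Rezapour. Stochastic volatility models with possible extremal clustering. \emph{Bernoulli} 19 (2013), 1688--1713.

\bibitem{MW} G. Morvai and B. Weiss. Nonparametric sequential prediction for stationary processes. \emph{Ann. Probab.} 39 (2011), 1137--1160.

\bibitem{OB} G. L. O'Brien. Extreme values for stationary and Markov sequences. \emph{Ann. Probab.} 15 (1987), 281--291.

\bibitem{PW} R. Passeggeri and O. Wintenberger. Extremes for stationary regularly varying random fields over arbitrary index sets. arXiv:2202.10751.

\bibitem{PS} H. Planini\'c and P. Soulier. The tail process revisited. \emph{Extremes} 21 (2018), 551--579.

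\bibitem{Resnick} S. I. Resnick. \emph{Heavy-Tail Phenomena: Probabilistic and Statistical Modeling}. Springer, 2007.

\bibitem{SRN} M. Stehr and A. R{\o}nn-Nielsen. Extremes of regularly varying stochastic volatility fields. arXiv:2301.10113.

\bibitem{WS} L. Wu and G. Samorodnitsky. Regularly varying random fields. \emph{Stochastic Process. Appl.} 130 (2020), 4470--4492. arXiv:1809.04477.

\end{thebibliography}

\end{document}
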